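\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QA}{\mathbb{Q}_{\mathbb{A}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[Canonical heights as entropies]{Canonical heights as entropies,\\ without Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Everest and Ward attached a sequence of transformations of the
adeles to a rational point on an elliptic curve. They showed that a natural
quotient has the canonical height as its entropy, and that the primes of
singular reduction supply the entropy of the fibre. We give a short proof of
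this theorem which treats all integral Weierstrass equations and all reduction
types at once. It needs no transcendence theory, Siegel's theorem, Jensen
formula or Tate curve. These are replaced by the fact that duplication behaves
like $x\mapsto x/4$ near infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $a/b$ be a non-zero rational number in lowest terms. Multiplication by
$a/b$ on the adele ring $\QA$ has entropy $\log\max\{|a|,|b|\}$, the height of
$a/b$, and each place contributes its own local height \cite{LW}. Einsiedler,
Everest and Ward \cite{EEW} found a counterpart for a rational point $Q$ on an
elliptic curve. The iterates of one map are replaced there by a sequence $\bU$
of multiplications on $\QA$, built from the values at $Q$ of the division
polynomials of index $2^n$, and entropy is measured at the rate $4^n$. The
purpose of this note is to give an elementary proof of their main result.

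\begin{introtheorem}[see Section \ref{main}]
Let $S$ be the set of primes at which $Q$ has singular reduction, and let $b$
be the denominator of $x(Q)$. The entropy of $\bU$ is

\noindent 1. $\lambda_\infty(Q)+\frac12\log b$ on $\QA$;

\noindent 2. $-\sum_{p\in S}\lambda_p(Q)$ on the subgroup
$\Q_S=\prod_{p\in S}\Q_p$;

\noindent 3. the canonical height $\hat h(Q)$ on the quotient $\QA/\Q_S$.
\end{introtheorem}

Here the $\lambda_p$ are the local canonical heights. The substance of the
theorem lies in finding how fast the division values grow at each place. In
\cite{EEW}, and again in \cite[Theorem 3]{EW}, this is done by averaging over
torsion points, using an elliptic Jensen formula at infinity and a Shnirelman
integral on the Tate curve at the primes in $S$. Lower bounds from
transcendence theory make the averages converge. The shortest earlier route
known to us is that of de Jong and M\"uller \cite[Theorem 2.1]{dJM}, written
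for hyperelliptic Jacobians; see also Panda \cite{Panda} for elliptic curves.
They use the functional equation of the local height to reduce the growth
formula to the estimate $\lambda_p(mQ)=o(m^2)$, and deduce that estimate from
Faltings's approximation theorem, which in genus one is the strong form of
Siegel's theorem.

We use the same reduction, for duplication only, but no approximation theorem.
Entropy is by definition an \emph{upper} limit, and the error term in the
functional equation has a fixed sign up to a bounded quantity. At the real
place it is therefore enough that $2^nQ$ should lie outside a fixed
neighbourhood of the identity infinitely often, and this holds because the
identity is a repelling fixed point of duplication. This observation is what
the note adds. At a prime, the leading terms of the duplication formula give
all that is needed. That part is the familiar behaviour of the formal group,
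and much finer results are known; see \cite{Stange}.

Sections \ref{entropy} and \ref{heights} contain standard material. The step
that replaces Diophantine approximation is in Section \ref{duplication}, and
the theorem is proved in Section \ref{main}. No result of \cite{EEW} is
assumed.

\section{Background on entropy}\label{entropy}

For a set $\Sigma$ of places $p\le\infty$ of $\Q$, let $\Q_\Sigma$ be the
restricted product of the fields $\Q_p$ with $p\in\Sigma$. Give this group a
Haar measure $\mu$ and any translation-invariant metric $d$ inducing its
topology. Fix a rate $r(n)\nearrow\infty$. The following version of Bowen's
entropy is the one used in \cite[Definition 2.5]{EEW}.

\begin{definition}\label{def}
Let $\bT=(T_j)_{j\ge1}$ be a sequence of uniformly continuous maps of
$\Q_\Sigma$. A set is \emph{$(n,\epsilon)$-separated} if any two distinct
points $x,y$ of it have $d(T_jx,T_jy)>\epsilon$ for some $j\le n$. Write
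$N_n(\epsilon,K)$ for the largest size of such a subset of a compact set $K$.
The \emph{entropy} of $\bT$ is
\[
h^r(\bT)=\sup_K\,\lim_{\epsilon\searrow0}\,\limsup_{n\to\infty}
\frac{\log N_n(\epsilon,K)}{r(n)}.
\]
\end{definition}

For multiplications, the entropy is found by Bowen's volume argument
\cite{Bowen}, applied one place at a time as in \cite{LW} and \cite{EEW}.

\begin{lemma}\label{volume}
Let $T_jx=t_jx$ on $\Q_\Sigma$, where the $t_j$ are rational and not all zero.
Then
\[
h^r(\bT)=\limsup_{n\to\infty}\frac{\log H_n}{r(n)},
\qquad\text{where}\quad
H_n=\prod_{p\in\Sigma}\,\max_{1\le j\le n}|t_j|_p.
\]
\end{lemma}

\begin{proof}
Fix $k$ with $t_k\ne0$, take $n\ge k$, and put
$D_n(V)=\bigcap_{j\le n}T_j^{-1}V$. Call $V=\prod_{p\in\Sigma}V_p$ a box if
each $V_p$ is a closed ball of positive radius about $0$, equal to $\Z_p$ for
almost all $p$. For a box, the $p$-component of $D_n(V)$ is $t_j^{-1}V_p$ with
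$j\le n$ chosen to maximize $|t_j|_p$, so $\mu(D_n(V))=\mu(V)/H_n$. The boxes
form a base of compact neighbourhoods of $0$. For small $\epsilon$ the closed
metric ball $B_\epsilon$ about $0$ therefore lies between two boxes, and
$H_n\,\mu(D_n(B_\epsilon))$ lies between two positive constants independent of
$n$.

Let $F\subset K$ be an $(n,\epsilon)$-separated set of largest size. The
translates of $D_n(B_\epsilon)$ by the points of $F$ cover $K$, by maximality.
The translates of $D_n(B_{\epsilon/2})$ are disjoint, and lie in the compact
set $K'=K+t_k^{-1}B_{\epsilon/2}$. Hence
\[
\frac{\mu(K)}{\mu(D_n(B_\epsilon))}\le N_n(\epsilon,K)\le
\frac{\mu(K')}{\mu(D_n(B_{\epsilon/2}))}.
\]
So $\log N_n(\epsilon,K)\le\log H_n+O(1)$ for every $K$, and
$\log N_n(\epsilon,K)=\log H_n+O(1)$ when $\mu(K)>0$.
\end{proof}

\section{Background on division polynomials and heights}\label{heights}

Let $E$ be the elliptic curve
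\[
y^2+c_1xy+c_3y=x^3+c_2x^2+c_4x+c_6,\qquad c_i\in\Z,
\]
with identity $0$ and discriminant $\Delta$. The equation need not be minimal,
and reduction modulo a prime always refers to this equation.

For $m\ge1$ one has $x(mP)=\phi_m(x(P))/\psi_m(x(P))$, where
\[
\phi_m=x^{m^2}+\cdots,\qquad \psi_m=m^2x^{m^2-1}+\cdots
\]
are coprime polynomials with integer coefficients, and on $E$ the function
$\psi_m(x)$ is the square of an element of $\Z[x,y]$
\cite[Exercise 3.7]{AEC}. As in \cite{EEW}, our $\psi_m$ is the square of the
usual division polynomial; for example $\psi_2(x)=(2y+c_1x+c_3)^2$. We shall
use the standard identity
\begin{equation}\label{chain}
\psi_{2m}=\psi_m^4\cdot\psi_2(\phi_m/\psi_m).
\end{equation}
To check it, note that the right-hand side is a polynomial denominator for
$x(2(mP))$, so it is a multiple of $\psi_{2m}$ in $\Q[x]$, and that both sides
have leading term $4m^2x^{4m^2-1}$.

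The canonical height is $\hat h(P)=\frac12\lim4^{-n}h(x(2^nP))$, with $h$ the
usual logarithmic height. The local canonical heights
$\lambda_p:E(\Q_p)\setminus\{0\}\to\R$, for $p\le\infty$, are characterized by
the two properties
\begin{align}
\lambda_p(P)&=\tfrac12\log^+|x(P)|_p+O(1),\label{bounded}\\
\lambda_p(2P)&=4\lambda_p(P)-\tfrac12\log|\psi_2(x(P))|_p
\qquad(2P\ne0),\label{double}
\end{align}
where the implied constant does not depend on $P$. Tate constructs them by
summing a geometrically convergent series (see \cite{Tate}). They also satisfy
\begin{align}
\lambda_p(P)&=\tfrac12\log^+|x(P)|_p
\quad\text{if $p<\infty$ and $P$ is non-singular mod $p$,}\label{good}\\
\hat h(P)&=\textstyle\sum_{p\le\infty}\lambda_p(P)
\quad\text{for $P\in E(\Q)\setminus\{0\}$.}\label{sum}
\end{align}
These four facts are in \cite[Chap.~VI, Theorems 1.1, 2.1 and 4.1]{ATAEC}. We
use the normalization of \cite{EEW}, which adds $\frac1{12}\log|\Delta|_p$ to
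the function in \cite{ATAEC}. By the product formula this does not affect
\eqref{sum}.

\section{Duplication near the identity}\label{duplication}

Fix $Q\in E(\Q)$ with $2^nQ\neq0$ for all $n\ge0$, and put $\theta_n=x(2^nQ)$.
Then $\theta_{n+1}=f(\theta_n)$, where
\[
f(x)=\frac{\phi_2(x)}{\psi_2(x)}=\frac{x^4+\cdots}{4x^3+\cdots}.
\]

\begin{lemma}\label{orbit}
1. The sequence $(\theta_n)$ has a subsequence which is bounded in $\R$.

\noindent 2. For each prime $p$, $\log^+|\theta_n|_p=O(n)$.
\end{lemma}

\begin{proof}
1. Choose $R>0$ so that $|f(x)|\le|x|/2$ whenever $|x|>R$. While the sequence
is outside $[-R,R]$ its absolute value is at least halved at each step, so it
lies in $[-R,R]$ infinitely often.

2. If $|4x|_p>1$, then the leading terms of $\phi_2(x)$ and $\psi_2(x)$
strictly dominate the others, since all coefficients are integers. Thus
$|f(x)|_p=|x/4|_p\ge|x|_p$. It follows that either $|4\theta_n|_p\le1$ for all
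$n$, or $|\theta_{n+1}|_p=|\theta_n/4|_p$ for all large $n$.
\end{proof}

\section{Entropy and singular reduction}\label{main}

Write $x(Q)=a/b$ in lowest terms with $b>0$; the Weierstrass equation forces
$b$ to be a square. For $n\ge0$ define $u_n>0$ by
\[
u_n^2=b^{4^n-1}\psi_{2^n}(a/b).
\]
The right-hand side is a non-zero integer and the square of a rational, so
$u_n$ is an integer. By \eqref{chain}, $\psi_{2m}/\psi_m$ is a polynomial of
degree $3m^2$ with integer coefficients. Taking $m=2^n$ shows that
$u_{n+1}^2/u_n^2$ is an integer, so $u_n\mid u_{n+1}$.

Let $\bU$ be the sequence of maps $U_jx=u_j^{-1}x$, $j\ge1$, on $\QA$. Let $S$
be the set of primes at which $Q$ has singular reduction. These primes divide
$\Delta$, so $S$ is finite. Write $\bU_S$ for the restriction of $\bU$ to
$\Q_S$, and $\bar\bU$ for the sequence induced on $\QA/\Q_S$.

\begin{theorem}[{\cite[Theorem 6.2]{EEW}}]\label{mainthm}
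With the rate $r(n)=4^n$,

\noindent 1. $h^r(\bU)=\lambda_\infty(Q)+\frac12\log b$;

\noindent 2. $h^r(\bU_S)=-\sum_{p\in S}\lambda_p(Q)\ge0$;

\noindent 3. $h^r(\bar\bU)=\lambda_\infty(Q)+\frac12\log b
+\sum_{p\in S}\lambda_p(Q)=\hat h(Q)$.

\noindent In particular, $h^r(\bU)=\hat h(Q)$ when $S$ is empty.
\end{theorem}

The standing assumption $2^nQ\ne0$ says only that $\bU$ is defined, so torsion
points whose order is not a power of $2$ are included. The theorem will follow
from a local statement.

\begin{lemma}\label{local}
Put $L_p=\lambda_p(Q)+\frac12\log|b|_p$. Then
\[
\limsup_{n\to\infty}4^{-n}\log u_n=L_\infty,
\qquad
\lim_{n\to\infty}4^{-n}\log|u_n|_p=L_p\quad(p<\infty).
\]
\end{lemma}

\begin{proof}
Identity \eqref{chain} gives $bu_{n+1}^2=(bu_n^2)^4\,\psi_2(\theta_n)$.
Comparing with \eqref{double}, we see that for each $p\le\infty$ the quantity
\[
\lambda_p(2^nQ)+\tfrac12\log|bu_n^2|_p
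\]
is multiplied by $4$ when $n$ increases by $1$. Since $u_0=1$, it equals
$4^nL_p$. By \eqref{bounded},
\begin{equation}\label{key}
\log|u_n|_p=4^nL_p-\tfrac12\log^+|\theta_n|_p+O(1).
\end{equation}
The term $\log^+|\theta_n|_p$ is non-negative. By Lemma \ref{orbit} it is
bounded along a subsequence if $p=\infty$, and is $O(n)$ if $p<\infty$. Divide
by $4^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $u_1\mid u_2\mid\cdots$, the maximum of $|u_j^{-1}|_p$ over
$1\le j\le n$ is $|u_n|_p^{-1}$ at a prime $p$, and is the constant $u_1^{-1}$
at infinity. By Lemma \ref{volume}, the entropy of the maps $U_j$ on
$\Q_\Sigma$ is
\begin{equation}\label{formula}
\limsup_{n\to\infty}4^{-n}\sum_{p\in\Sigma,\ p<\infty}\log|u_n|_p^{-1}.
\end{equation}

1. When $\Sigma$ contains every place, the sum in \eqref{formula} is
$\log u_n$ by the product formula. Lemma \ref{local} gives
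$h^r(\bU)=L_\infty$.

2. Modulo a prime dividing $b$, the point $Q$ reduces to the identity, which
is non-singular. So for $p\in S$ we have $|b|_p=1$ and $L_p=\lambda_p(Q)$.
With $\Sigma=S$, \eqref{formula} and Lemma \ref{local} give
$h^r(\bU_S)=-\sum_{p\in S}\lambda_p(Q)$. This is non-negative because
$|u_n|_p\le1$.

3. The quotient $\QA/\Q_S$ is $\Q_\Sigma$ with $\Sigma$ the complement of $S$.
The sum in \eqref{formula} is now $\log u_n+\sum_{p\in S}\log|u_n|_p$. After
division by $4^n$ the finitely many terms indexed by $S$ converge, so
\[
h^r(\bar\bU)=\lambda_\infty(Q)+\tfrac12\log b+\sum_{p\in S}\lambda_p(Q).
\]
By \eqref{good}, the local heights at the primes outside $S$ add up to
$\frac12\log b$. The right-hand side is therefore $\hat h(Q)$, by \eqref{sum}.
\end{proof}

\begin{remark}
By \eqref{key}, the first upper limit in Lemma \ref{local} is a limit exactly
when $\log^+|\theta_n|=o(4^n)$. This estimate is true, and it is what
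Diophantine approximation provides in the earlier arguments. We do not reprove
it, since the entropies of Definition \ref{def} do not depend on it. Nor do we
reprove the separate result \cite[Theorem 6.4]{EEW} on local systems at the
rate $n^2$.
\end{remark}

\begin{remark}
The companion theorem for polynomials \cite[Theorem 7.1]{EEW} already has an
elementary proof, which in the present notation runs as follows. Let
$g\in\Q[z]$ have degree $e\ge2$, let $q\in\Q$, and take $t_n=g^n(q)$ and
$r(n)=e^n$. The local heights $\lambda_{g,p}(q)=\lim e^{-n}\log^+|t_n|_p$ add
up to the canonical height $\hat h_g(q)$ \cite{CG}. If every $t_n$ is zero,
then so are all the heights and entropies. Otherwise fix $t_k\ne0$. For
$n\ge k$ the quantity $\log\max_{j\le n}|t_j|_p$ differs boundedly from
$\max_{j\le n}\log^+|t_j|_p$, so after division by $e^n$ it tends to
$\lambda_{g,p}(q)$. It vanishes at every prime where $q$ and $g$ are integral
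and $t_k$ is a unit, hence outside a fixed finite set of places. Lemma
\ref{volume} now gives entropy $\lambda_{g,p}(q)$ on $\Q_p$ and $\hat h_g(q)$
on $\QA$.
\end{remark}

\end{document}
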